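\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,noline,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}

\title{\bf Truly Subquadratic Text-to-Pattern Distance\\ for Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a text of length $n$, a pattern of length $m$ and a \emph{weight} for every pair of letters of an alphabet $\Sigma$, the text-to-pattern distance problem asks for the total weight of every alignment. For arbitrary weights, the known bounds are the trivial $\bigo(nm)$ and the $\tO(n|\Sigma|)$ of Fischer and Paterson [1974]. We improve polynomially on their minimum. For texts longer than a fixed polynomial in $m|\Sigma|$, we give an algorithm running in time $\tO(n(m|\Sigma|)^{0.45})$, which is $\tO(nm^{0.9})$ for $|\Sigma|\le m$. We then show that the Fischer--Paterson bound is not optimal for any alphabet of polynomial size: if $|\Sigma|\ge m^{\varepsilon}$ and $n\ge m^{1+\varepsilon}$, time $\tO(n|\Sigma|/m^{\delta})$ suffices, for some $\delta=\delta(\varepsilon)>0$. In general the text must be polynomially longer than the pattern for such a bound to hold. We remove this condition when the weight is an arbitrary function of the difference of the two letters. All the algorithms are exact and deterministic.
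\end{abstract}

\section{Introduction}

The standard way to search for imperfect occurrences of a pattern $P$ of length $m$ in a text $T$ of length $n$ is to assign a weight to every pair of letters, and to add up the weights of the aligned pairs at every shift. Hamming and $L_1$ distances are two choices of weights. Substitution matrices and arbitrary matching relations are others.

Two algorithms work for every choice. Evaluating each alignment separately takes time $\bigo(nm)$. Performing one convolution per letter, as Fischer and Paterson \cite{FP74} did, takes time $\tO(n|\Sigma|)$. The weighted form of the second algorithm, known as \emph{generalized weighted mismatches} \cite{LP11}, is the main subroutine of the approximation algorithms for $L_1$ distance of Lipsky and Porat \cite{LP11} and Uzna\'nski \cite{Uzn18}.

Progress beyond these two bounds has relied on special structure of the weights. Abrahamson \cite{Abr87} obtained time $\tO(n\sqrt m)$ for Hamming distance. The same bound holds for $L_1$ distance \cite{CCI05,ALPU05}, and reductions extend it to piecewise polynomial weights \cite{LUW19}. Approximation is also well studied; see \cite{FKN26,Uzn26} for the latest results on Hamming distance.

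Unstructured weights were studied, in the form of general matching relations, by Muthukrishnan and Palem \cite{MP94}, Muthukrishnan and Ramesh \cite{MR95}, and Dudek, Gawrychowski and Starikovskaya \cite{DGS20}. Their algorithms are fast when the relation is sparse, has small degree, or consists of few intervals. For a dense unstructured relation on $m$ letters they take time at least $nm$. To our knowledge, no polynomial improvement on $n\cdot\min(m,|\Sigma|)$ was known for arbitrary weights. This leaves the question of whether a subquadratic algorithm needs any structure in the weights at all. We show that it does not.

\paragraph{Problem definition and preliminaries.}
We write $[k]=\{0,\ldots,k-1\}$. Let $\Sigma=[s]$, $T=t_0\ldots t_{n-1}$ and $P=p_0\ldots p_{m-1}$, with $m\le n$. For a table $\sigma:\Sigma\times\Sigma\to\mathbb Z$, the \emph{text-to-pattern distance} is the array
$$S[i]=\sum_{j\in[m]}\sigma(t_{i+j},p_j),\qquad 0\le i\le n-m.$$
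More generally, a \emph{profile} is a table $w:[m]\times\Sigma\to\mathbb Z$, and it defines $S[i]=\sum_j w(j,t_{i+j})$. A pattern is the special case $w(j,c)=\sigma(c,p_j)$. We use the word RAM with $\Theta(\log n)$-bit words. The alphabet size and all the weights are $n^{\bigo(1)}$ in absolute value, and $\tO$ hides powers of $\log n$.

Put $W_c(z)=\sum_j w(j,c)z^{m-1-j}$. Then $S[i]$ is the coefficient of $z^{i+m-1}$ in $\sum_b z^bW_{t_b}(z)$. We cut the text into disjoint \emph{blocks} of length $\Theta(m)$. It is enough to compute, for every block, its \emph{contribution} $\sum_b z^bW_{t_b}(z)$, where $b$ now counts positions from the start of the block.

We compute $S$ modulo each of the first $\bigo(\log n)$ primes above a large constant multiple of $m$, and finish by Chinese remaindering. So we work in one field $\F$ of size $\tO(m)$. We fix a generator $g$ of $\F^*$, found by exhaustive search in time $\tO(m)$. Multiplication, multipoint evaluation and interpolation of polynomials take near-linear time. We also need the transposed versions of the last two.

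\begin{fact}[\cite{KL88,BLS03}]
\label{fact:vandermonde}
Let $F\in\F[z]$ have degree less than $|\F|-1$. If $F$ has $t$ terms, the values $F(g^0),\ldots,F(g^{e-1})$ can be computed in time $\tO(t+e)$. If all exponents of $F$ lie in a known set of size $e$, then $F$ can be recovered from these values in time $\tO(e)$.
\end{fact}

Let $\MM(a,b,c)$ be the number of operations needed to multiply an $a\times b$ matrix by a $b\times c$ matrix. The following bounds hold for every order of the three dimensions.

\begin{fact}
\label{fact:mm}
\begin{enumerate}
\item[(a)] \emph{(Strassen \cite{Str69})} If $a,b,c\ge x$, then $\MM(a,b,c)=\bigo(abc/x^{0.19})$.
\item[(b)] \emph{(Coppersmith \cite{Cop82})} For every $\eta>0$, if $b,c\ge a^6$, then $\MM(a,b,c)=\bigo(a^{\eta}bc)$.
\item[(c)] \emph{(Lotti and Romani \cite{LR83})} For every $\eta>0$ there is a constant $K$ such that, if $a,b\le x$ and $c\ge x^K$, then $\MM(a,b,c)=\bigo(x^{1+\eta}c)$.
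\end{enumerate}
\end{fact}

In the usual notation these are the statements $\omega<2.81$, $\omega(1,1,1/6)=2$ and $\lim_{K\to\infty}(\omega(1,1,K)-K)=1$, applied to tiles of the matrices. Each algorithm recursively applies a fixed bilinear identity with rational coefficients. It therefore works over $\F$, whose characteristic we take larger than the denominators, and also for matrices whose entries are polynomials over $\F$.

\paragraph{Our results.}
The first two theorems hold for every profile, and hence for every pattern and every weight table.

\begin{theorem}
\label{th:explicit}
There is a constant $C$ and a deterministic algorithm that computes text-to-pattern distance for arbitrary weights in time $\tO\big(n(m|\Sigma|)^{0.45}+(m|\Sigma|)^{C}\big)$.
\end{theorem}

For $|\Sigma|\le m$ and $n\ge m^{2C}$ this is $\tO(nm^{0.9})$. On long texts it beats both classical bounds whenever $m^{0.82}\le|\Sigma|\le m^{1.22}$. With a smaller saving, we can handle smaller alphabets and much shorter texts.

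\begin{theorem}
\label{th:general}
For every $\varepsilon>0$ there is a $\delta>0$ such that, if $|\Sigma|\ge m^{\varepsilon}$ and $n\ge m^{1+\varepsilon}$, text-to-pattern distance for arbitrary weights can be computed deterministically in time $\tO(n|\Sigma|/m^{\delta})$.
\end{theorem}

The assumption on $n$ cannot be dropped. Suppose that $n=3m$, $|\Sigma|\le m$, and every letter occurs in the middle third of the text. Then every entry of a profile affects the output, so $\Omega(n|\Sigma|)$ entries must be read. The same is true of the table $\sigma$ when $|\Sigma|=m$ and the letters of the pattern are distinct. This obstacle disappears for weights that depend only on the difference of the letters, since they have a description of size $\bigo(|\Sigma|)$.

\begin{theorem}
\label{th:difference}
For every $\varepsilon>0$ there is a $\delta>0$ such that the following holds. If $|\Sigma|\ge m^{\varepsilon}$ and $\sigma(c,c')=\phi(c-c')$ for an arbitrary table $\phi$, then text-to-pattern distance can be computed deterministically in time $\tO(n|\Sigma|/m^{\delta})$, for every $n\ge m$.
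\end{theorem}

In particular, for two strings of length $\bigo(m)$ over $[m]$, the $L_1$ weight $|x-y|$ can be replaced by \emph{any} function of $x-y$, and all the distances can still be found in time $\tO(m^{2-\delta})$. The values of $\delta$ in the last two theorems are extremely small, and we make no attempt to optimize them.

\paragraph{Overview of the techniques.}
All three algorithms start from the identity
$$\sum_i a_ib_i=\Big(\sum_i a_i\Big)\Big(\sum_i b_i\Big)-\sum_{i\ne j}a_ib_j.$$
We write the monomial $z^b$ of each text position as a product of two factors. The identity then replaces many convolutions by one, at the price of \emph{cross terms}. We choose the factorizations so that the cross terms lie in a fixed space of small dimension, although the original terms do not. Removing them is then a fixed linear map with a short input. Fast rectangular matrix multiplication applies such a map to many blocks at once, at an amortized cost close to the length of its input and output. This is why the length of the text matters, and why we do not make the customary reduction to $n=2m$.

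For Theorem~\ref{th:explicit} we factor in the frequency domain. Different letters split the bits of the frequency in different ways, so a cross term does not depend on some of the bits. For Theorems~\ref{th:general} and~\ref{th:difference} we halve every digit of the position. A cross term is then close to the midpoint of two distant points on a sphere, so its exponent has an unusually small norm.

Several of these ideas have a history. Multiplying sums and then correcting is Pan's aggregation technique \cite{Pan78}. The use of complementary sets of coordinates resembles the two-families construction of \cite{CKSU05}. The midpoint argument is Behrend's \cite{Beh46}, in a form close to that of Alon, Moitra and Sudakov \cite{AMS12}. Splitting a letter into two halves follows Paterson and Stockmeyer \cite{PS73}. Our Lemma~\ref{lem:split} can be seen as a nonlinear relative of the sparse plus low-rank decompositions of \cite{AW17,DL19}.

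The closest recent work is the truly subquadratic algorithm for 3SUM \cite{AV26}, which also builds on Coppersmith's products, and the refutations of the hyperclique hypothesis \cite{Fis26,ALPPW26,CIMY26}. The sum in Lemma~\ref{lem:queries} is a weighted count of $4$-hypercliques, indexed by the query, the letter and two halves of the frequency. Those algorithms should therefore give another route to some saving when $|\Sigma|$ is close to $m$. Our proofs use none of these results.

\section{Proof of Theorem~\ref{th:explicit}}

Let $\kappa=1-\log_2(1+2^{-1/2})>0.228$ and $D=\lceil (ms)^{1/(2+\kappa)}\rceil$. We achieve time $\tO(nD^{1.002}+D^{\bigo(1)})$. This suffices, because $1.002/2.228<0.45$.

If $D\ge\min(m,s)$, one of the classical algorithms already takes time $\tO(nD)$. So assume $D<\min(m,s)$ and put $G=\lceil m/D\rceil\le 2m/D$. Then
\begin{equation}
\label{eq:params}
m/G\le D,\qquad sG\le 2D^{1+\kappa},\qquad G\le 2D^{\kappa},
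\end{equation}
where the last inequality follows from the second one and $s>D$. Let $L$ be the smallest even integer with $2^L\ge 2D$, and let $M=2^L\le 8D$. We first choose $G$ ways of splitting $L$ bits into two halves.

\begin{lemma}
\label{lem:sets}
In time $D^{\bigo(1)}$ one can find sets $I_0,\ldots,I_{G-1}\subseteq[L]$, each of size $L/2$, such that
$$\sum_{u\ne v}2^{-|I_v\setminus I_u|}\le G^2(L+1)M^{-\kappa}.$$
\end{lemma}
\begin{proof}
Fix a set $I$ of size $L/2$, and let $I'$ be a uniformly random set of the same size. Since $\binom{L}{L/2}\ge 2^L/(L+1)$,
$$\mathbb E\big[2^{-|I'\setminus I|}\big]=\binom{L}{L/2}^{-1}\sum_{i}\binom{L/2}{i}^2 2^{-i}\le\frac{L+1}{2^L}\Big(\sum_i\binom{L/2}{i}2^{-i/2}\Big)^2=(L+1)M^{-\kappa}.$$
Choose the sets one by one, letting $I_v$ minimize $\sum_{u<v}2^{-|I_v\setminus I_u|}$. The minimum is at most the average, which is at most $v(L+1)M^{-\kappa}$. The claim follows because $|I_v\setminus I_u|=|I_u\setminus I_v|$.
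\end{proof}

We now solve the core problem, in which every letter is used at most once. Fix integers $\pi,r\ge G$ with $\pi=\tO(G)$ and $r=\tO(D)$. Fix also polynomials $W_{c,\rho}\in\F[y]$ of degree less than $D$, for $c\in\Sigma$ and $\rho\in[\pi]$. A \emph{query} is a set of pairs $(\beta,c)\in[D]\times\Sigma$ whose letters $c$ are pairwise distinct modulo $r$. Its \emph{answer} consists of the $\pi$ polynomials
$$\sum_{(\beta,c)\text{ in the query}}y^{\beta}\,W_{c,\rho}(y),\qquad\rho\in[\pi].$$
Direct evaluation may take about $GD^2$ operations per query. We save almost all of the factor $G$.

\begin{algorithm}[t]
\caption{Answering a batch of queries.}
\label{alg:batch}
build the matrix $\mathcal M$ of the linear map that sends the tables to the values $\Lambda_{a,\rho}(\xi)$ and $\Gamma_\rho(\xi)$\;
\ForEach{query}{write the tables of all $A_c$, and of all $A_cB_{a(c),v}$ with $v\ne u(c)$, as one column\;}
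multiply $\mathcal M$ by the matrix formed by these columns\;
\ForEach{query}{evaluate the right-hand side of \eqref{eq:identity} for all $\rho$ and $\xi$, and interpolate\;}
\end{algorithm}

\begin{lemma}
\label{lem:queries}
Any $\nu$ queries can be answered in total time $\tO(\nu D^{2.002}+D^{\bigo(1)})$.
\end{lemma}
\begin{proof}
The answers have degree less than $2D\le M$, so it is enough to evaluate them at the distinct points $g^\xi$, $\xi\in[M]$. Let $\xi_0,\ldots,\xi_{L-1}$ be the bits of $\xi$, and put $Y_{c,\rho}(\xi)=W_{c,\rho}(g^\xi)$.

Write $c\bmod r=a(c)\cdot G+u(c)$ with $u(c)\in[G]$. We call $a(c)$ the \emph{group} of $c$ and $u(c)$ its \emph{seat}. There are at most $\lceil r/G\rceil\le 2r/G$ groups. A query contains at most one letter with a given group and seat. For every pair $(\beta,c)$ of the query, define
$$A_c(\xi)=\prod_{i\in I_{u(c)}}g^{\beta 2^i\xi_i},\qquad B_{a(c),u(c)}(\xi)=\prod_{i\in[L]\setminus I_{u(c)}}g^{\beta 2^i\xi_i}.$$
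The product of these two functions is $g^{\beta\xi}$. Let all the remaining functions $A_c$ and $B_{a,v}$ be zero. The value of the $\rho$-th answer at $g^\xi$ is then
\begin{equation}
\label{eq:identity}
\sum_c Y_{c,\rho}A_cB_{a(c),u(c)}=\sum_a\Lambda_{a,\rho}\cdot\Big(\sum_{v\in[G]}B_{a,v}\Big)-\Gamma_\rho,
\end{equation}
where all functions are evaluated at $\xi$, and
$$\Lambda_{a,\rho}=\sum_{c:\,a(c)=a}Y_{c,\rho}A_c,\qquad\Gamma_\rho=\sum_c Y_{c,\rho}\sum_{v\ne u(c)}A_cB_{a(c),v}.$$
Algorithm~\ref{alg:batch} evaluates this formula. It remains to bound its cost.

The function $A_c$ depends on $L/2$ bits of $\xi$, so it is described by a table of size $\sqrt M$. The function $A_cB_{a(c),v}$ does not depend on the bits in $I_v\setminus I_{u(c)}$, so it is described by a table of size $M2^{-|I_v\setminus I_{u(c)}|}$. At most $\lceil s/r\rceil\lceil r/G\rceil\le 2(s+r)/G$ letters have any given seat, and $r=\tO(s)$. By Lemma~\ref{lem:sets} and \eqref{eq:params}, the total size of the tables of one query is at most
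$$s\sqrt M+\frac{2(s+r)}{G}\cdot G^2(L+1)M^{1-\kappa}=\tO(sGD^{1-\kappa})=\tO(D^2).$$
Each entry is computed in polylogarithmic time.

The number of values $\Lambda_{a,\rho}(\xi)$ and $\Gamma_\rho(\xi)$ is at most $\pi M(2r/G+1)=\tO(D^2)$. Each of them is a linear combination of table entries. The coefficients are values $Y_{c,\rho}(\xi)$, and \emph{they do not depend on the query}. Hence one matrix $\mathcal M$, with at most $x=\tO(D^2)$ rows and columns, serves all the queries. It can be built in time $\tO(D^{\bigo(1)})$. We apply Fact~\ref{fact:mm}(c) with $\eta=0.001$, adding zero columns if there are fewer than $x^K$ queries. The product takes time $\bigo(x^{1.001}(\nu+x^K))$.

Finally, for one query, the sums $\sum_vB_{a,v}(\xi)$ take time $\tO(rM)$. Evaluating \eqref{eq:identity} takes time $\bigo(\pi Mr/G)$, and the interpolations take time $\tO(\pi M)$. All three bounds are $\tO(D^2)$.
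\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
We use blocks of length $m$. In each block, at most $m/G\le D$ letters occur more than $G$ times. We compute the contribution of each such letter by one polynomial multiplication, in total time $\tO(nD)$. All other positions of the text are \emph{pending}. We process them in rounds, each of which handles at least half of the pending positions.

Let $\lambda=\lceil\log_2(ms)\rceil$. The difference of two distinct positions in a block, or of two distinct letters, has at most $\lambda$ prime divisors. A round starts by choosing two primes.

\emph{Choosing $\pi$.} Call a prime $\pi$ \emph{bad} for a pending position if another pending position of the same block has the same letter and the same residue modulo $\pi$. At most $G\lambda$ primes are bad for any one position. So among the $4G\lambda$ smallest primes that are at least $G$, some $\pi$ is bad for at most a quarter of the pending positions. Fix it. A \emph{class} is the set of positions of one block with one residue modulo $\pi$. It has at most $\lceil m/\pi\rceil\le D$ elements.

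\emph{Choosing $r$.} Call a prime $r$ \emph{bad} for a pending position if another pending position of the same class has a letter that is different but congruent modulo $r$. At most $D\lambda$ primes are bad for any one position. So among the $4D\lambda$ smallest primes that are at least $G$, some $r$ is bad for at most a quarter of the pending positions.

Testing one prime takes time $\tO(n)$ by sorting, so both are found in time $\tO(nD)$. By Chebyshev's bound, $\pi=\tO(G)$ and $r=\tO(D)$. The round handles the pending positions for which neither prime is bad. Within a class, these positions have letters that are pairwise distinct modulo $r$.

Write $W_c(z)=\sum_{\rho\in[\pi]}z^\rho W_{c,\rho}(z^\pi)$. The degree of $W_{c,\rho}$ is less than $m/\pi\le D$. Consider the class with residue $\alpha$. Its handled positions have the form $b=\alpha+\pi\beta$ with $\beta\in[D]$, and the pairs $(\beta,t_b)$ form a query. Their contribution is
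$$\sum_{\rho\in[\pi]}z^{\alpha+\rho}\Big(\sum_{(\beta,c)}y^\beta W_{c,\rho}(y)\Big)\Big|_{y=z^\pi},$$
which is read off from the answer in time $\bigo(\pi D)=\tO(D^2)$.

There are $\pi\lceil n/m\rceil=\tO(n/D)$ classes. By Lemma~\ref{lem:queries}, a round takes time $\tO(nD^{1.002}+D^{\bigo(1)})$. After $\bigo(\log n)$ rounds no position is pending.
\end{proof}

\section{Proofs of Theorem~\ref{th:general} and Theorem~\ref{th:difference}}

When the alphabet is small, a letter occurs too often for the approach of the previous section. We now develop a decomposition that treats all the positions of a block together. We may assume that $\varepsilon\le1$, and that $m$ exceeds a sufficiently large constant depending on $\varepsilon$.

\paragraph{Digits and thin polynomials.}
We will fix two constants, an even integer $q\ge4$ and an integer $J$. Let $N=q^L$ be the smallest power of $q^J$ that is at least $m$, so $N=\bigo(m)$. We identify $x\in[N]$ with its vector of $L$ digits in base $q$, and write $\|x\|$ for the Euclidean norm of this vector. The digits are divided into $J$ consecutive \emph{segments} of length $\ell=L/J$. Put $Q=q^\ell=N^{1/J}$.

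Let $\mu$ be the mean of the square of a uniformly random digit, and let
$$E=\big\{v\in[q]^\ell:\ \big|\,\|v\|^2-\mu\ell\,\big|\ge\ell\big\}.$$
This set contains the zero vector. By Hoeffding's inequality,
\begin{equation}
\label{eq:thin}
|E|\le 2Qe^{-2\ell/q^4}=2Q^{1-\gamma},\qquad\text{where }\gamma=\frac{2}{q^4\ln q}.
\end{equation}
Note that $\gamma$ does not depend on $J$. Let $\EE_k$ be the set of all $x\in[N]$ whose $k$-th segment is in $E$. Then $|\EE_k|\le2NQ^{-\gamma}$. A polynomial is \emph{$k$-thin} if all its exponents are in $\EE_k$. We store only these coefficients.

Call $x$ \emph{typical} if $\big|\,\|x\|^2-\mu L\,\big|<L$. By the triangle inequality, every $x$ that is not typical lies in $\EE=\bigcup_k\EE_k$.

Let $x^-$ and $x^+$ be obtained from $x$ by halving every digit and rounding down and up, respectively. Then $x^-+x^+=x$. For any $x,y\in[N]$, the addition $x^-+y^+$ has no carries, since $(q/2-1)+q/2<q$.

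\begin{lemma}
\label{lem:colouring}
In time $\tO(64^LN)$ one can partition the typical numbers into $H=\bigo(L\cdot64^L)$ classes $C_0,\ldots,C_{H-1}$, such that $x^-+y^+\in\EE$ whenever $x\ne y$ are in the same class.
\end{lemma}
\begin{proof}
Join two distinct typical numbers $x,y$ by an edge if $\|x^--y^+\|^2<3L$ or $\|y^--x^+\|^2<3L$, where the differences are taken digit by digit. An integer vector $v$ with $\|v\|^2<3L$ has $\sum_i|v_i|\le3L$, so there are at most $2^L\binom{4L}{L}\le32^L$ such vectors. At most $2^L$ numbers $y$ share a value of $y^+$, or of $y^-$. Hence the degrees are at most $2\cdot64^L$, and the neighbours of a vertex can be listed in time $\tO(64^L)$. Colour the graph greedily. Then subdivide each colour according to the value of $\|x^+\|^2$, which has $\bigo(L)$ possibilities.

Let $x\ne y$ be in the same class, so that $\|y^+\|=\|x^+\|$. Using the parallelogram law twice,
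\begin{align*}
\|x^-+y^+\|^2&=2\|x^-\|^2+2\|x^+\|^2-\|x^--y^+\|^2\\
&=\|x\|^2+\|x^--x^+\|^2-\|x^--y^+\|^2\ <\ (\mu L+L)+L-3L.
\end{align*}
So $x^-+y^+$ is not typical.
\end{proof}

\paragraph{Choice of constants.}
Let $Z=N^{\varepsilon/3}$. First choose $q$ so large that $H\le Z^{1/100}$. This is possible because $64^L=N^{6/\log_2q}$, and it fixes $\gamma$. Next, let $K$ be the constant of Fact~\ref{fact:mm}(c) for $\eta=\gamma/4$. Finally, choose $J$ so large that $Q^{100}\le Z$ and $Q^{2K}\le Z$. We always use Fact~\ref{fact:mm}(b) with $\eta=\gamma/(2J)$ and $a\le HQ\le N$, so its overhead $a^\eta$ is at most $Q^{\gamma/2}$.

By adding unused letters of weight zero, we make $s=d^2$ a perfect square. Since $s\ge m^\varepsilon$, we have $d\ge Z\ge(HQ)^{50}$. We write every letter as $c=dc_1+c_2$, with $c_1,c_2\in[d]$.

We use blocks of length $N$, and our budget for one block is
$$\BB=sNQ^{-\gamma/2}.$$
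There are $\bigo(n/N)$ blocks and $Q\ge m^{1/J}$. So amortized time $\tO(\BB)$ per block proves both theorems, with $\delta=\gamma/(2J)$. We will use without further mention that
$$H^2sN/Z^{0.19}\le\BB\qquad\text{and}\qquad H^2Q^2dN\le\BB.$$
In particular, Lemma~\ref{lem:colouring} fits in the budget.

Consider a string $X$ of length $N$, in which some positions may be empty. Let $X_c(z)=\sum_{x:\,X[x]=c}z^x$. Writing down these $s$ polynomials in dense form would exceed the budget. The next lemma gives a shorter description of them.

\begin{lemma}
\label{lem:split}
In time $\tO(\BB)$ one can compute polynomials $U_{h,c_1}$ and $V_{h,c_2}$ of degree less than $N$, and $k$-thin polynomials $R^{(k)}_c$, such that for every letter $c=dc_1+c_2$,
\begin{equation}
\label{eq:split}
X_c=\sum_{h\in[H]}U_{h,c_1}V_{h,c_2}+\sum_{k\in[J]}R^{(k)}_c .
\end{equation}
\end{lemma}
\begin{proof}
Summing over nonempty positions only, put
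$$U_{h,c_1}=\sum_{x\in C_h,\ \lfloor X[x]/d\rfloor=c_1}z^{x^-},\qquad V_{h,c_2}=\sum_{y\in C_h,\ X[y]\bmod d=c_2}z^{y^+}.$$
Let $R_c=X_c-\sum_hU_{h,c_1}V_{h,c_2}$, and expand the products into terms $z^{x^-+y^+}$. The terms with $x=y$ are exactly the monomials $z^x$ of the typical occurrences of $c$. They cancel against $X_c$. What remains are the occurrences of $c$ that are not typical, and the terms with $x\ne y$ in one class. By Lemma~\ref{lem:colouring}, all exponents of $R_c$ are in $\EE$. We obtain the polynomials $R_c^{(k)}$ by assigning each exponent to the first set $\EE_k$ that contains it.

It remains to compute $R_c$. Let $e=|\EE|=\bigo(NQ^{-\gamma})$. We evaluate all the polynomials at $g^0,\ldots,g^{e-1}$. For the $2Hd$ polynomials $U_{h,c_1}$ and $V_{h,c_2}$ this takes time $\tO(HdN)$. The polynomials $X_c$ have at most $N$ terms in total, so by Fact~\ref{fact:vandermonde} they take time $\tO(N+se)$. At one point, the sums $\sum_hU_{h,c_1}V_{h,c_2}$ for all $c_1,c_2$ are the entries of a product of a $d\times H$ and an $H\times d$ matrix. By Fact~\ref{fact:mm}(b), these products take time $\bigo(e\cdot Q^{\gamma/2}d^2)=\bigo(\BB)$ in total.

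We now know $e$ values of every $R_c$, and we know a set of size $e$ that contains its exponents. By Fact~\ref{fact:vandermonde}, we recover all the $R_c$ in time $\tO(se)$.
\end{proof}

\paragraph{Slices.}
To exploit thinness, we treat some of the digits of an exponent as a matrix index. Fix $t\in\{1,2\}$ segments. Every polynomial $F$ of degree less than $N$ can be written as $F=\sum_vz^vF_v$. Here $v$ ranges over the $Q^t$ numbers whose digits vanish outside the fixed segments, and the exponents of $F_v$ have zero digits inside them. We call the polynomials $F_v$ the \emph{slices} of $F$. If $F$ is $k$-thin and $k$ is one of the fixed segments, its nonzero slices belong to a known set of $|E|Q^{t-1}$ indices.

The other digits form at most three runs. With one variable per run, a slice becomes a polynomial in at most three variables with $N/Q^t$ coefficients, and a product of two slices has at most $8N/Q^t$ coefficients. Therefore, in a product of two matrices of slices, every operation takes time $\tO(N/Q^t)$. Substituting powers of $z$ for the variables converts an entry of the result back, within the same time.

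\begin{proof}[Proof of Theorem~\ref{th:general}]
Let $n'=\lceil n/N\rceil$ be the number of blocks. Since $n\ge m^{1+\varepsilon}$, we have $n'\ge Z$. Thus building all the polynomials $W_c$ and their slices takes time $\tO(sN)=\tO(n'\BB)$. We apply Lemma~\ref{lem:split} to every block $i\in[n']$, and add $i$ as a subscript. By \eqref{eq:split}, the contribution of block $i$ is
$$\sum_{h}\sum_{c_2}V_{i,h,c_2}\sum_{c_1}U_{i,h,c_1}W_{dc_1+c_2}\ +\ \sum_k\sum_cR^{(k)}_{i,c}W_c .$$

\emph{The first sum.} The innermost sums, for all $i,h,c_2$, are the entries of a product of an $n'H\times d$ matrix and a $d\times d$ matrix over $\F[z]$. All three dimensions are at least $Z$, and an operation takes time $\tO(N)$. By Fact~\ref{fact:mm}(a), the product takes time $\tO(n'HsN/Z^{0.19})=\tO(n'\BB)$. The multiplications by $V_{i,h,c_2}$ take time $\tO(n'HdN)$.

\emph{The second sum.} Fix $k$ and take slices with respect to segment $k$. Form the $n'|E|\times s$ matrix of the slices of $R^{(k)}_{i,c}$, and the $s\times Q$ matrix of the slices of $W_c$. Both $n'|E|$ and $s$ are at least $Q^6$. By Fact~\ref{fact:mm}(b) and \eqref{eq:thin}, multiplying the two matrices takes time
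$$\tO\big(Q^{\gamma/2}\cdot n'|E|s\cdot N/Q\big)=\tO(n'\BB).$$
The sum $\sum_cR^{(k)}_{i,c}W_c$ is obtained by shifting and adding $|E|Q$ entries of the result. This takes time $\tO(QN)$ per block. There are only $J=\bigo(1)$ values of $k$.
\end{proof}

This proof uses many blocks in order to pay for reading the polynomials $W_c$. For weights that depend on the difference, we avoid forming them by decomposing the pattern as well.

\begin{proof}[Proof of Theorem~\ref{th:difference}]
Extend $\phi$ by zeros to all differences of letters in $[d^2]$. Let $X$ be a block, and let $X'$ be the string with $X'[m-1-j]=p_j$ whose other positions are empty. The contribution of the block is
$$\sum_{c,c'}\phi(c-c')\,X_cX'_{c'}.$$
Apply Lemma~\ref{lem:split} to both strings, using primes for the polynomials that come from $X'$. Substituting \eqref{eq:split} gives terms of three kinds. We compute each kind in time $\tO(\BB)$.

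\emph{Two products.} Fix $h$ and $h'$. For $|a|,|b|<d$, let
$$\mathcal U_a=\sum_{c_1-c_1'=a}U_{h,c_1}U'_{h',c_1'},\qquad\mathcal V_b=\sum_{c_2-c_2'=b}V_{h,c_2}V'_{h',c_2'}.$$
Each of the two families is obtained by one multiplication of bivariate polynomials, in time $\tO(dN)$. Since $c-c'=d(c_1-c_1')+(c_2-c_2')$, the term we need is
$$\sum_a\mathcal U_a\sum_b\phi(da+b)\,\mathcal V_b .$$
The inner sums come from multiplying the $(2d-1)\times(2d-1)$ matrix $(\phi(da+b))_{a,b}$ by the $(2d-1)\times2N$ matrix of the coefficients of the $\mathcal V_b$. By Fact~\ref{fact:mm}(a), this takes time $\bigo(sN/Z^{0.19})$. The outer sum takes time $\tO(dN)$. Over all $H^2$ pairs $(h,h')$, the total is $\tO(\BB)$.

For the other two kinds we first compute, for every $k'$, the polynomials
$$F^{(k')}_c=\sum_{c'}\phi(c-c')\,R'^{(k')}_{c'},\qquad c\in\Sigma.$$
They are $k'$-thin. We need one convolution of length $\bigo(s)$ for every exponent in $\EE_{k'}$, so the time is $\tO(sNQ^{-\gamma})$.

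\emph{A product and a thin polynomial.} Fix $k'$. The term we need is
$$\sum_h\sum_{c_1}U_{h,c_1}\sum_{c_2}V_{h,c_2}F^{(k')}_{dc_1+c_2}.$$
Take slices with respect to segment $k'$. The slices of the $V_{h,c_2}$ form an $HQ\times d$ matrix, with columns indexed by $c_2$. The slices of the $F^{(k')}_{dc_1+c_2}$ form a $d\times d|E|$ matrix, with rows indexed by $c_2$. Since $d\ge(HQ)^6$, Fact~\ref{fact:mm}(b) multiplies them in time
$$\tO\big(Q^{\gamma/2}\cdot d^2|E|\cdot N/Q\big)=\tO(\BB).$$
Shifting and adding the $HQ\cdot d|E|$ entries of the result gives all the innermost sums, in time $\tO(HQdN)$. The multiplications by $U_{h,c_1}$ take time $\tO(HdN)$. The terms in which the thin polynomial comes from the text and the product from the pattern are symmetric, with $\phi$ reversed.

\emph{Two thin polynomials.} Fix $k$ and $k'$. The term we need is $\sum_cR^{(k)}_cF^{(k')}_c$. Take slices with respect to the $t\in\{1,2\}$ segments in $\{k,k'\}$, and let $x=|E|Q^{t-1}\le Q^2$. The slices of the $R_c^{(k)}$ form an $x\times s$ matrix, and those of the $F_c^{(k')}$ form an $s\times x$ matrix. Since $s\ge Z\ge x^K$, Fact~\ref{fact:mm}(c) multiplies them in time
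$$\tO\big(x^{1+\gamma/4}s\cdot N/Q^t\big)=\tO\big(Q^{\gamma/2}\cdot sN\cdot|E|/Q\big)=\tO(\BB).$$
Shifting and adding the $x^2$ entries of the result takes time $\tO(Q^2N)$.

There are $\bigo(1)$ choices of $k$ and $k'$, so every block is processed in time $\tO(\BB)$.
\end{proof}

We close with the cases that these methods leave open. The space that holds the cross terms grows with the alphabet, so for $|\Sigma|\ge m^{1.23}$ we obtain nothing better than $\bigo(nm)$. Also, for $n=\bigo(m)$ and $|\Sigma|\le m^{1-\varepsilon}$, a general table $\sigma$ is small enough to be read, but we beat the Fischer--Paterson bound only under the assumption of Theorem~\ref{th:difference}.

\end{document}
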